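\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\cA{{\cal A}}
\def\RP{{\mathbf{R}^+}}

\begin{document}

\title{On the splitting of Volterra integral operators with polynomial kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of V.~S.~Rychkov says that, under a doubling condition on one weight, the operator $\sum_{k=0}^m a_k(x)\int_0^x t^kf(t)\,dt$ is bounded between weighted $L_2$ spaces on $(0,+\infty)$ only if each of its terms is bounded. We deduce the full theorem from the mean value theorem and Lagrange's interpolation formula, using $m+1$ explicit nonnegative test functions. The key estimate is pointwise. It also gives splitting from $L_p$ to $L_q$, including the range $q<p$.
\end{abstract}

{\bf 1.} Let $u,v$ be weights, that is, nonnegative measurable functions on $\RP=(0,+\infty)$, and let $\|\cdot\|_p$ be the norm of $L_p(\RP)$. We are concerned with the inequality
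\begin{equation}\label{main}
\|v\cA f\|_2\le c\|uf\|_2
\end{equation}
for the operator
\begin{equation}\label{op}
(\cA f)(x)=\int_0^xA(x,t)f(t)\,dt,\qquad A(x,t)=\sum_{k=0}^m a_k(x)t^k,\quad m\ge1,
\end{equation}
whose coefficients $a_k$ are real measurable functions. Such a kernel may change sign, so criteria for nonnegative kernels, such as Oinarov's \cite{Oin}, do not apply.

For doubling $u^{-2}$, a criterion for \eqref{main} was announced by Rychkov in \cite{R1} and proved in \cite{R2}. That proof isolates $a_0$ by means of a function on $(0,r)$ which has a large integral and is orthogonal to $t,\dots,t^m$. The other coefficients are then reached by induction. The difficulty is to estimate this function uniformly in $r$, which in \cite{R1} is expressed as a lower bound for a Gram determinant. The estimate occupies Lemmas 3.1--3.6 of \cite{R2} and involves reverse doubling, Markov's inequality, separation of the zeros of orthogonal polynomials, and an extremal problem. Rychkov later obtained an $L_p\to L_q$ version \cite{R3}. Of that paper only the abstract was available to us, so our comparison of methods is with \cite{R1,R2}.

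In this note no moment is made to vanish. We apply $\cA$ to the weight $u^{-2}$ itself, restricted to each of $m+1$ separated intervals and normalized. The results are values of the polynomial $A(x,\cdot)$ at $m+1$ separated points, and these values bound all its coefficients at once. None of the tools just listed is needed, nor is the induction.

The ingredients are old. Restrictions of $u^{-2}$ to intervals are the usual test functions for Hardy's inequality \cite{Muck}. Turning averages into point values by the mean value theorem is a familiar device in interpolation from integral data (histopolation). From \cite{R1,R2} we keep the idea of testing on $(0,r)$ and observing on $(r,+\infty)$, the treatment of small $r$, and the subtraction of terms already known to be bounded.

\medskip
{\bf 2.} We write $w(E)=\int_Ew\,dt$ and $W(r)=\int_0^rw\,dt$. As in \cite{R1}, a positive locally integrable function $w$ on $\RP$ belongs to $B_\delta$, $\delta\ge0$, if there is a constant $C_w$ such that
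$$
w(\Delta)\le C_w\,w(\tfrac12\Delta)\quad\text{for all intervals }\Delta\subset\RP\text{ with }|\Delta|\ge\delta .
$$
Here $\frac12\Delta$ is the middle half of $\Delta$. The choice $\Delta=(0,r)$ shows that $W$ is finite. Put
$$
s_k(r)=\|a_kv\|_{L_2(r,+\infty)}\,\|x^ku^{-1}\|_{L_2(0,r)},\qquad s_k=\sup_{r>0}s_k(r).
$$

{\bf Theorem 1} (Rychkov). {\it Suppose that $w=u^{-2}\in B_\delta$, $\delta\ge0$. When $\delta>0$, suppose also that $a_0v,\dots,a_{m-1}v\in L_2(0,r)$ for every $r>0$. Then \eqref{main} holds with some $c$ if and only if $s_0,\dots,s_m$ are all finite.}

\medskip
{\bf Remarks.} 1) Write $\cA=\sum_{k=0}^m\cA_k$ with $(\cA_kf)(x)=a_k(x)\int_0^xt^kf(t)\,dt$. Let $\|\cA\|$ and $\|\cA_k\|$ be the best constants in \eqref{main} for these operators. The classical criterion for the weighted Hardy inequality \cite{Muck} reads
\begin{equation}\label{hardy}
s_k\le\|\cA_k\|\le2s_k .
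\end{equation}
It gives the sufficiency in Theorem 1, so the content of the theorem is the necessity.

For completeness we recall the standard proof of \eqref{hardy}. Let $U(x)=\int_0^xt^{2k}w\,dt$ and $V(x)=\int_x^\infty|a_kv|^2dt$, so that $UV\le s_k^2$. The left inequality comes from $f=t^kw\chi_{(0,r)}$. For the right one let $s_k<+\infty$. By the Cauchy--Schwarz inequality, $|\int_0^xt^kf\,dt|^2\le2U(x)^{1/2}\int_0^x|uf|^2U^{1/2}dt$. Multiply by $|a_kv|^2$, integrate in $x$, change the order of integration, and use
$$
\int_t^\infty|a_kv|^2U^{1/2}dx\le s_k\int_t^\infty|a_kv|^2V^{-1/2}dx=2s_kV(t)^{1/2}\le2s_k^2U(t)^{-1/2},
$$
where the second integrand is read as $0$ on the set $\{V=0\}$.

\smallskip
2) All constants are explicit. From now on $N=2^n$ is the least power of two with $N\ge8m+2$, and
$$
r_0=N\delta,\qquad K=(m+1)N^mC_w^{n/2}.
$$
The proof below gives
$$
\tfrac12\|\cA\|\le\sum_{k=0}^ms_k\le(1+3mK)\|\cA\|+3\sum_{k=0}^{m-1}\|a_kv\|_{L_2(0,r_0)}\|x^ku^{-1}\|_{L_2(0,r_0)} .
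$$
The last sum, which also occurs in Remark 2 of \cite{R1}, vanishes for $\delta=0$.

\medskip
{\bf 3.} The necessity rests on one pointwise estimate.

\medskip
{\bf Lemma 1.} {\it Let $w\in B_\delta$, $r>0$ and $r\ge r_0$. There are intervals $I_0,\dots,I_m\subset(0,r)$ with
\begin{equation}\label{mass}
W(r)\le C_w^n\,w(I_j),\qquad j=0,\dots,m,
\end{equation}
such that the functions $f_j=w\chi_{I_j}/w(I_j)$ satisfy}
\begin{equation}\label{point}
r^k|a_k(x)|\le N^m\sum_{j=0}^m|(\cA f_j)(x)|,\qquad x\ge r,\quad k=0,\dots,m .
\end{equation}

{\bf Proof.} Put
$$
h=\frac rN,\qquad t_j=\frac r2+4jh,\qquad I_j=\Big[t_j-\frac{t_j}N,\ t_j+\frac{t_j}N\Big].
$$
Since $r/2\le t_j\le r-h$, the intervals $I_j$ lie in $(0,r)$, have length at least $h\ge\delta$, and are at distance at least $2h$ from one another. Taking the middle half $n$ times turns $(0,2t_j)$ into $I_j$, up to endpoints. As $(0,2t_j)\supset(0,r)$, this proves \eqref{mass}.

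Fix $x\ge r$. The number $(\cA f_j)(x)$ is a weighted average of the polynomial $A(x,\cdot)$ over $I_j$. By the mean value theorem it equals $A(x,\xi_j)$ for some $\xi_j\in I_j$. Lagrange's formula with nodes $\xi_0,\dots,\xi_m$, written at $t=r\tau$, is
$$
\sum_{k=0}^mr^ka_k(x)\,\tau^k=\sum_{j=0}^m(\cA f_j)(x)\prod_{i\ne j}\frac{r\tau-\xi_i}{\xi_j-\xi_i}.
$$
In each linear factor, the absolute values of the two coefficients add up to at most $2r/(2h)=N$. So every coefficient of each product is at most $N^m$ in absolute value. Comparing the coefficients of $\tau^k$ gives \eqref{point}. $\square$

\medskip
The nodes $\xi_j$ depend on $x$, but they do not appear in \eqref{point}, so no question of measurability arises. For complex $a_k$, taking real and imaginary parts gives \eqref{point} with an extra factor $2$.

\medskip
{\bf Proof of Theorem 1.} By Remark 1 it remains to prove the necessity. Assume \eqref{main}, and let $r>0$, $r\ge r_0$. The functions of Lemma 1 have $\|uf_j\|_2=w(I_j)^{-1/2}$. Hence \eqref{point}, \eqref{main} and \eqref{mass} give
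$$
r^k\|a_kv\|_{L_2(r,+\infty)}\le N^m\sum_{j=0}^m\|v\cA f_j\|_2\le cN^m\sum_{j=0}^mw(I_j)^{-1/2}\le Kc\,W(r)^{-1/2}.
$$
Since $\|x^ku^{-1}\|_{L_2(0,r)}\le r^kW(r)^{1/2}$, we obtain $s_k(r)\le Kc$ for $k=0,\dots,m$. If $\delta=0$, then $r_0=0$ and the proof is complete.

If $\delta>0$, then for $r<r_0$
$$
s_k(r)\le s_k(r_0)+\|a_kv\|_{L_2(0,r_0)}\|x^ku^{-1}\|_{L_2(0,r_0)} .
$$
For $k<m$ the last term is finite by hypothesis, so $s_k<+\infty$. Finally, $\cA_m=\cA-\sum_{k<m}\cA_k$, and \eqref{hardy} yields $s_m\le c+2\sum_{k<m}s_k<+\infty$. $\square$

\medskip
{\bf 4.} We close with a further application of Lemma 1, which is not needed for Theorem 1. As \eqref{point} involves no norm, it can be used for other exponents. For $p\le q$, results of the following kind are due to Rychkov \cite{R3}. We have not seen the case $q<p$ in the literature.

\medskip
{\bf Theorem 2.} {\it Let $1<p<+\infty$, $p'=p/(p-1)$, $1\le q\le+\infty$ and $w=u^{-p'}\in B_\delta$. When $\delta>0$, suppose also that $a_0v,\dots,a_{m-1}v\in L_q(0,r)$ for every $r>0$. Then $\|v\cA f\|_q\le c\|uf\|_p$ holds with some $c$ if and only if each $\cA_k$ satisfies an inequality of the same form.}

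\medskip
{\bf Proof.} The ``if'' part is the triangle inequality. For the converse we use the standard device of averaging over signs. The symbol $\lesssim$ hides constants that depend only on $m,p,C_w$.

Let $\|uf\|_p<+\infty$ and $F(x)=\int_0^x|f|\,dt$. The inequalities of H\"older and Hardy, the latter in the variable $y=W(x)$, give
\begin{equation}\label{HH}
F(x)\le W(x)^{1/p'}\|uf\|_p,\qquad \int_0^\infty(F/W)^pw\,dx\le(p')^p\|uf\|_p^p .
\end{equation}
Let $R$ be a finite set of numbers $r=2^i\ge r_0$, $i\in\mathbf Z$. Denote by $I_{j,r}$ and $f_{j,r}$ the intervals and functions constructed in Lemma 1. For signs $\varepsilon_r=\pm1$ put
$$
g_j=\sum_{r\in R}\varepsilon_rF(2r)f_{j,r}.
$$
For fixed $j$ the intervals $I_{j,r}$ are dyadic dilates of one interval whose endpoints have ratio $(N+1)/(N-1)<2$, so they are disjoint. Note that $I_{0,8r}\subset(2r,8r)$. Also $W(8r)\le C_w^8W(r)$, because $W(x)\le C_wW(3x/4)$ for $x\ge\delta$. By \eqref{mass} and \eqref{HH},
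\begin{align*}
\|ug_j\|_p^p&=\sum_{r\in R}F(2r)^pw(I_{j,r})^{1-p}\lesssim\sum_{r\in R}F(2r)^pW(8r)^{1-p}\\
&\lesssim\sum_{r\in R}\int_{I_{0,8r}}(F/W)^pw\,dx\lesssim\|uf\|_p^p .
\end{align*}
Let $\mathbf E$ be the average over all choices of signs. Then $F(2r)\cA f_{j,r}=\mathbf E(\varepsilon_r\cA g_j)$. So for $r\in R$ and $r\le x<2r$, estimate \eqref{point} gives
$$
|(\cA_kf)(x)|\le(2r)^k|a_k(x)|F(2r)\le(2N)^m\sum_{j=0}^m\mathbf E|(\cA g_j)(x)| .
$$
By the triangle inequality, the $L_q$ norm of $v\cA_kf$ over $\bigcup_{r\in R}[r,2r)$ is $\lesssim c\|uf\|_p$. Letting $R$ increase, we cover $\RP$ if $\delta=0$. If $\delta>0$, a bounded interval $(0,r_1)$ is left over. On it $|\cA_kf|\le|a_k|\,r_1^kW(r_1)^{1/p'}\|uf\|_p$ by \eqref{HH}. Thus $\cA_k$ is bounded for $k<m$, and therefore so is $\cA_m=\cA-\sum_{k<m}\cA_k$. $\square$

\end{document}
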